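\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global estimates for all exponents]{Global $L^q$ estimates for parabolic systems with $p$-growth: all exponents and no scaling deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global Calder\'on--Zygmund estimate for parabolic systems of $p$-Laplace type for all $1<p<\infty$ and all exponents $pq\ge p$. This includes the missing range $p<pq\le n(2-p)/2$, in which the local statement is false. The estimate has no scaling deficit, and its constant does not depend on the length of the time interval. The boundary and initial data may be inhomogeneous. The domain has to be flat only from the outside, which covers Reifenberg flat and convex domains. We also determine exactly which initial values are admissible.
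\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded, let $0<T\le\infty$ and $\Omega_T=(0,T)\times\Omega$. We study the integrability of the gradient of a solution $u:\Omega_T\to\R^N$ to
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tu-\Div A(t,x,\nabla u)&=-\Div f&&\text{in }\Omega_T,\\
u&=g&&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)&=g(0,\cdot)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The model case is $A(t,x,\eta)=|\eta|^{p-2}\eta$ with $1<p<\infty$ and $g=0$. There the energy inequality is the case $q=1$ of
\begin{equation}\label{goal}
\int_{\Omega_T}|\nabla u|^{pq}\le c\int_{\Omega_T}|f|^{p'q}.
\end{equation}
Our aim is to prove \eqref{goal} for all $p>1$ and $q\ge1$.

The elliptic theory goes back to Iwaniec \cite{Iw} and DiBenedetto and Manfredi \cite{DM}, and it covers all these exponents. In the parabolic case with $p>\frac{2n}{n+2}$, local estimates are due to Acerbi and Mingione \cite{AM} and global ones to B\"ogelein \cite{Bo}. They carry a scaling deficit, that is, their two sides have different homogeneity. Bul\'{\i}\v{c}ek, Byun, Kaplick\'y, Oh and Schwarzacher \cite{BBKOS} treated the same range of $p$ in Reifenberg flat domains and moved the deficit to a term of lower order. For the model case they obtain \eqref{goal} with a constant depending on $T$ and with the additional term
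\begin{equation}\label{deficit}
c\Big(\int_{\Omega_T}|f|^{p'}\Big)^{1+\frac{p(q-1)}2}
\end{equation}
on the right. For $p\le2$ they can trade this term for an additive constant.

Less is known for $p\le\frac{2n}{n+2}$. Chen, Nguyen and Zhao \cite{CNZ} proved the estimate, again with the term \eqref{deficit}, for zero data in $C^2$ domains under the restriction $pq>n(2-p)/2$. B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} obtained a small local gain of integrability for systems with measurable coefficients, under extra integrability assumptions on $u$ and the source terms. To our knowledge the range $p<pq\le n(2-p)/2$ has remained open, even in a ball. We settle this range, and we remove the term \eqref{deficit} and the dependence on $T$ for every $p$.

\subsection{The domain and the data}
We keep only one of the two inclusions that define a Reifenberg flat domain.

\begin{definition}
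Let $0\le\delta\le\frac12$. We call $\Omega$ \emph{exterior $(\delta,r_0)$-flat} if for all $x\in\partial\Omega$ and $0<\rho\le r_0$ there is a unit vector $\nu$ with
\[
\Omega\cap B_\rho(x)\subset\{y:(y-x)\cdot\nu>-\delta\rho\}.
\]
\end{definition}

This class contains the $(\delta,r_0)$-Reifenberg flat domains and all convex domains, and it is closed under finite intersections. It is close to the class of quasiconvex domains of Jia, Li and Wang \cite{JLW}. A one-sided condition of this kind was used for H\"older estimates in \cite{LZ}.

As in \cite{BBKOS}, the data are given through an extension. We assume that $f\in L^{p'}(\Omega_T)$, $g\in L^p(0,T;W^{1,p}(\Omega))$ and $\partial_tg=\Div G$ with $G\in L^{p'}(\Omega_T)$. Target spaces are omitted from the notation.

\begin{definition}
A \emph{weak solution} to \eqref{sys} is a distributional solution $u=g+v$ of the first equation such that
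\[
v\in L^p(0,T;W^{1,p}_0(\Omega))\cap C([0,T];L^2(\Omega)),\qquad v(0)=0.
\]
If $T=\infty$, the conditions on $f,g,G,v$ are imposed on bounded time intervals only.
\end{definition}

For every $p>1$, the theory of monotone operators in the space $W^{1,p}_0\cap L^2$ \cite[Chapter 2]{Li} shows that such a $v$ is an admissible test function. It also gives unique solvability of all auxiliary problems below.

\subsection{The nonlinearity and the results}
Fix $\Lambda\ge1$. A measurable function $b:\R\times\R^n\to[\Lambda^{-1},\Lambda]$ is called \emph{$(\delta,r_0)$-vanishing} if, for almost every $t$ and every ball $B$ of radius at most $r_0$,
\[
\fint_B\Big|b(t,x)-\fint_Bb(t,y)\,dy\Big|\,dx\le\delta .
\]
We assume that $A$ is a Carath\'eodory mapping and that
\begin{equation}\label{struct}
\big|A(t,x,\eta)-b(t,x)|\eta|^{p-2}\eta\big|\le\kappa|\eta|^{p-1}+\mu(t,x)
\end{equation}
with a function $\mu\ge0$. Monotonicity is not required. The asymptotically Uhlenbeck mappings of \cite{BBKOS} satisfy \eqref{struct} for every $\kappa>0$, with $b=1$ and a constant $\mu$ depending on $\kappa$.

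\begin{theorem}\label{main}
Let $1<p<\infty$, $1\le q_0<\infty$ and $R\ge1$. There is $\delta_0>0$, depending only on $n,N,p,q_0,\Lambda$, and there are $\kappa,c>0$, depending in addition on $R$, with the following property. Suppose that $\Omega$ is exterior $(\delta_0,r_0)$-flat with $\diam\Omega\le Rr_0$, that $b$ is $(\delta_0,r_0)$-vanishing, and that \eqref{struct} holds. Then every weak solution to \eqref{sys} satisfies, for all $q\in[1,q_0]$,
\begin{equation}\label{mainest}
\int_{\Omega_T}|\nabla u|^{pq}\le c\int_{\Omega_T}\Big(|\nabla g|^{pq}+\big(|G|+|f|+\mu\big)^{p'q}\Big).
\end{equation}
\end{theorem}

\begin{remark}
By the equation, the right-hand side of \eqref{mainest} also controls $\int_0^T\|\partial_tu\|_{W^{-1,p'q}}^{p'q}\,dt$. If $\Omega$ is convex and $b=b(t)$, we may take $r_0=\diam\Omega$. Then every $q_0$ is allowed and $c$ does not depend on $\Omega$. In general $\delta_0$ comes from a compactness argument and is not explicit. We do not treat $q<1$, where the estimate can fail already in the elliptic case \cite{Sch}.
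\end{remark}

The question of describing the admissible data without reference to an extension is left aside in \cite{BBKOS}. We answer it for the initial value. For $r>2$ and a function $w$ on $\Omega$, extended by zero, put
\[
[w]_r^r=\int_{\R^n}\int_{\R^n}\frac{|w(x)-w(y)|^r}{|x-y|^{n+r-2}}\,dx\,dy .
\]
This is the seminorm of $W^{1-2/r,r}(\R^n)$.

\begin{theorem}\label{initial}
Let $\Omega$ and $A$ be as in Theorem~\ref{main}, let $1<q\le q_0$ and $r=2+p(q-1)$. Assume that $\mathcal F=\int_{\Omega_T}(|f|+\mu)^{p'q}$ is finite. Let $u\in L^p(0,T;W^{1,p}_0(\Omega))\cap C([0,T];L^2(\Omega))$ solve the first equation in \eqref{sys} with $u(0)=u_0$, with the same convention as above if $T=\infty$.
\begin{enumerate}
\item If $T=\infty$, then, with constants depending only on $n,N,p,q,q_0,\Lambda,R$,
\[
\int_{\Omega_\infty}|\nabla u|^{pq}+\mathcal F\approx[u_0]_r^r+\mathcal F .
\]
\item If $T<\infty$, then $\nabla u\in L^{pq}(\Omega_T)$ if and only if $u_0=u_1+u_2$ with $u_1\in W^{1,pq}_0(\Omega)$ and $[u_2]_r<\infty$.
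\end{enumerate}
\end{theorem}

For $p<\frac{2n}{n+2}$ these results have no local counterpart for any $q>1$.

\begin{proposition}\label{nolocal}
Let $1<p<\frac{2n}{n+2}$. For all $u_0$ in a residual subset of $L^2(\Omega)$, the solution to $\partial_tu=\Div(|\nabla u|^{p-2}\nabla u)$ with zero lateral values and $u(0)=u_0$ satisfies $u(t)\notin W^{1,s}(B)$ for every $t\ge0$, every $s>p$ and every ball $B\subset\Omega$.
\end{proposition}

We therefore argue globally. We first prove \eqref{goal} for very large $q$ and zero data. This uses the approximation method of Caffarelli and Peral \cite{CP} and the exit time argument of \cite{AM}. As in \cite{CNZ}, the exit time is defined with an exponent larger than $p$. Large cylinders, which are the source of \eqref{deficit}, are controlled by a homogeneous estimate for $u$ itself. All remaining exponents then follow by nonlinear interpolation in the spirit of Marcinkiewicz and Tartar \cite{Ta}. Finally, as in \cite{BBKOS}, we move general data to the right-hand side.

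Section~\ref{S2} contains a gradient bound in convex domains. Section~\ref{S3} deals with zero data, and Theorem~\ref{main} is proved in Section~\ref{S4}. Section~\ref{S5} concerns the initial values.

\section{Systems in convex domains}\label{S2}

We write $I_\rho=(-\rho^2,\rho^2)$ and $Q_\rho=I_\rho\times B_\rho$, and we first collect some tools.

Let $\Omega$ be exterior $(\delta,r_0)$-flat and $d=\dist(\cdot,\R^n\setminus\Omega)$. For $x\in\Omega$ we have
\begin{equation}\label{fat}
|B_{2d(x)}(x)\setminus\Omega|\ge c\,d(x)^n .
\end{equation}
Here $c=c(n)$ if $d(x)\le r_0$, and in general $c$ depends also on $\diam\Omega/r_0$. Let $1<m<\infty$ and let $w\in W^{1,m}(\R^n)$ vanish outside $\Omega$. Then \eqref{fat} gives the pointwise Hardy inequality \cite{Ha}
\begin{equation}\label{hardy}
|w(x)|\le c\,d(x)\,\mathcal M\big(|\nabla w|\chi_{B_{2d(x)}(x)}\big)(x),
\end{equation}
where $\mathcal M$ is the maximal operator. In particular $\|w/d\|_m\le c\|\nabla w\|_m$ and $w\in W^{1,m}_0(\Omega)$.

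Fix $1<p_0\le2\le p_1<\infty$. Let $\A$ be the class of functions $a:(0,\infty)\to(0,\infty)$ such that $\tau^{2-p_0}a(\tau)$ is nondecreasing and $\tau^{2-p_1}a(\tau)$ is nonincreasing. Put
\[
S_a(\eta)=a(|\eta|)\eta,\qquad\D_a(\xi,\eta)=(S_a(\xi)-S_a(\eta))\cdot(\xi-\eta).
\]
We call $a$ \emph{normalized} if $a(1)=1$. In that case $|S_a(\eta)|$ lies between $|\eta|^{p_0-1}$ and $|\eta|^{p_1-1}$. The normalized functions form a compact set for locally uniform convergence, and this convergence implies locally uniform convergence of $S_a$ on $\R^{n\times N}$.

We call $a$ \emph{regular} if it is smooth and constant near $0$ and near $\infty$. Then $S_a$ is Lipschitz and strongly monotone. Every normalized $a$ is a limit of regular normalized ones: extend $\log a(e^\tau)$ by constants outside $[-j,j]$, mollify and normalize.

Integrating $DS_a\ge(p_0-1)a\,\mathrm{Id}$ along a segment gives
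\begin{equation}\label{mono}
\D_a(\xi,\eta)\ge c\,a(|\xi|+|\eta|)\,|\xi-\eta|^2 .
\end{equation}
If $|\xi-\eta|\ge\theta(1+|\eta|)$, then $|\xi|+|\eta|$ is comparable to $|\xi-\eta|$, with constants depending on $\theta$. Hence, for normalized $a$ and $0<\theta<1$,
\begin{equation}\label{mono2}
|\xi-\eta|^{p_0}\le c(\theta)\D_a(\xi,\eta)+\theta(1+|\eta|)^{p_0}.
\end{equation}
Finally we set
\[
\sigma=2\quad\text{if }p_0=p_1=2,\qquad\sigma=(n+3)p_0'p_1\quad\text{otherwise}.
\]
In both cases $\sigma\ge p_0'(p_1-1)\ge2(p_1-1)\ge p_1$. In this section and the next, constants depend on $n,N,p_0,p_1,\Lambda$ and on the quantities indicated.

The following lemma combines known ideas. The sign of the boundary term in a convex domain is used in \cite{BDLS}, and the integration by parts in Step~4 is used in \cite{Ch,CNZ}. We give a proof because we need every $p_0>1$ and constants independent of $a$ and of the domain.

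\begin{lemma}\label{lip1}
Let $a\in\A$ be regular and normalized, let $b=b(t)\in[\Lambda^{-1},\Lambda]$, and let $D$ be a smooth bounded convex domain. Suppose that $h\in L^2(I_2;W^{1,2}(D\cap B_2))$ solves
\begin{equation}\label{hom}
\partial_th=\Div\big(b(t)S_a(\nabla h)\big)
\end{equation}
in $I_2\times(D\cap B_2)$, vanishes on $I_2\times(\partial D\cap B_2)$, and satisfies $|h|\le M$. Then $|\nabla h|\le c(M)$ in $I_1\times(D\cap B_1)$.
\end{lemma}

\begin{proof}
Spatial integrals are taken over $D\cap B_2$ with respect to $dx/|D\cap B_2|$. Let $\zeta\in C_c^\infty(Q_2)$ with $0\le\zeta\le1$. Write $\omega=|\nabla h|$, $\bar\omega=\max\{\omega,1\}$ and $a=a(\omega)$.

\emph{Step 1: second derivatives.} In this step the constants may depend on everything. After a change of the time variable we may assume $b=1$. For $w=h(\cdot+\eps,\cdot)-h$, the Caccioppoli inequality gives $\|\nabla(\zeta^2w)\|_2\le c\|\zeta w\|_2$. Since $w=\Div\int_t^{t+\eps}S_a(\nabla h)$, we get
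\[
\|\zeta w\|_2^2\le c\eps\|\nabla(\zeta^2w)\|_2\le c\eps\|\zeta w\|_2 .
\]
Hence $\zeta\partial_th\in L^2$. The $W^{2,2}$ estimate for Lipschitz, strongly monotone elliptic systems in smooth domains, applied on each time slice, gives $\zeta\nabla^2h\in L^2$.

\emph{Step 2: an energy inequality.} If $X,Y\in W^{1,2}(D;\R^n)$ have vanishing tangential traces, then
\begin{equation}\label{gris}
\int_D\big(\Div X\Div Y-\partial_jX_i\,\partial_iY_j\big)\,dx=\int_{\partial D}H\,(X\cdot\nu)(Y\cdot\nu),
\end{equation}
where $H\ge0$ is the sum of the principal curvatures \cite[Theorem 3.1.1.1]{Gr}. Let $\psi\ge0$ be smooth, nondecreasing, and constant near $0$ and $\infty$. Put $\Psi(\tau)=\int_0^\tau\psi(y)y\,dy$ and
\[
X^\alpha=a\nabla h^\alpha,\qquad Y^\alpha=\zeta^2\psi(\omega)\nabla h^\alpha .
\]
We multiply the $\alpha$-th equation by $-\Div Y^\alpha$, sum and integrate. Mollification in time shows that the time term equals $\frac d{dt}\int\zeta^2\Psi(\omega)-\int\Psi(\omega)\partial_t\zeta^2$. To the other term we apply \eqref{gris}, after cutting off $X^\alpha$ away from the support of $\zeta$. The boundary integral is nonnegative. Since $\omega a'\ge(p_0-2)a$ and $|\nabla\omega|\le|\nabla^2h|$,
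\begin{align*}
\partial_j(a\partial_ih)\cdot\partial_i(\psi\partial_jh)
&=a\psi|\nabla^2h|^2+(a\psi'+a'\psi)\,\omega|\nabla\omega|^2+a'\psi'\sum_\alpha(\nabla h^\alpha\cdot\nabla\omega)^2\\
&\ge(p_0-1)a\psi|\nabla^2h|^2 .
\end{align*}
The term containing $\nabla\zeta$ is bounded by $c\,a\psi\omega|\nabla^2h|\zeta|\nabla\zeta|$. We use Young's inequality and let $\psi$ approach $\tau^\beta$ from below. For all $\beta\ge0$ this gives
\begin{equation}\label{en}
\sup_t\int\frac{\zeta^2\omega^{\beta+2}}{\beta+2}+\iint\zeta^2a\omega^\beta|\nabla^2h|^2\le c\iint\omega^{\beta+2}\big(a|\nabla\zeta|^2+|\partial_t\zeta^2|\big).
\end{equation}

\emph{Step 3: Moser iteration.} With our normalized measure,
\[
\|Z\|_{2n/(n-1)}\le c(n)\big(\|Z\|_2+\|\nabla Z\|_2\big).
\]
Indeed, by John's lemma the convex set $D\cap B_2$ is the image of a convex set lying between $B_1$ and $B_n$ under an affine map with Lipschitz constant at most $2$. We take $Z=\zeta\bar\omega^{(\beta+p_0)/2}$ and use
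\[
\int\zeta^{2+\frac2n}\bar\omega^{\beta+p_0+\frac{\beta+2}n}\le\|Z\|^2_{2n/(n-1)}\Big(\int\zeta^2\bar\omega^{\beta+2}\Big)^{1/n}.
\]
Let $J(m,\rho)$ be the integral of $\bar\omega^m$ over $I_\rho\times(D\cap B_\rho)$. Then \eqref{en} with $m=\beta+p_1$ yields, for $\rho<\rho'<2$,
\[
J(m^+,\rho)\le\Big(\frac{cm^2}{(\rho'-\rho)^2}J(m,\rho')\Big)^{1+\frac1n},\qquad m^+=\Big(1+\frac1n\Big)(m-p_1)+p_0+\frac2n .
\]
Starting from $m_0=p_1+n(p_1-p_0)$, the exponents are $m_i=m_0-2+2(1+\frac1n)^i$. Therefore
\begin{equation}\label{moser}
\sup_{I_1\times(D\cap B_1)}\bar\omega^2\le c\,J(m_0,\tfrac32).
\end{equation}
Since $a$ is bounded above and away from zero, the same iteration works with $p_0=p_1=m_0=2$ and constants depending on $a$. So $\omega$ is bounded on the support of every $\zeta$.

\emph{Step 4: the bound for $J(m_0,\frac32)$.} Let $\beta=m_0$ and $\zeta=\vartheta^\ell$, where $\vartheta$ is a cut-off function equal to $1$ on $Q_{3/2}$ and $\ell\ge\beta+p_1+1$ is a fixed integer. Integration by parts gives
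\begin{align*}
P:=\iint\zeta^2a\omega^{\beta+4}&=-\iint h\cdot\Div(\zeta^2a\omega^{\beta+2}\nabla h)\\
&\le cM\iint\big(\zeta^2a\omega^{\beta+2}|\nabla^2h|+\zeta|\nabla\zeta|a\omega^{\beta+3}\big).
\end{align*}
As $P<\infty$, the Cauchy--Schwarz inequality and \eqref{en} imply
\[
P\le c(M)\iint\vartheta^{2\ell-2}(1+a)\omega^{\beta+2}.
\]
Let $\gamma\ge1$. Where $\vartheta^2\omega>\gamma$ we have $1+a\le2a\omega$, so the last integrand is at most $2\gamma^{-1}\zeta^2a\omega^{\beta+4}$. Elsewhere it is at most $2\gamma^{\beta+p_1}$. A large $\gamma$ gives $P\le c(M)$. Hence $J(m_0,\frac32)\le c(M)$, and \eqref{moser} completes the proof.
\end{proof}

\begin{lemma}\label{lip2}
Let $a\in\A$ be normalized, $b=b(t)\in[\Lambda^{-1},\Lambda]$, and let $K\subset B_4$ be open and convex. Suppose that $h\in L^2(I_4;W^{1,2}(B_4))$ vanishes outside $I_4\times K$ and solves \eqref{hom} in $I_4\times K$. If $\|h\|_{L^2(Q_4)}+\|\nabla h\|_{L^\sigma(Q_4)}\le M$, then $|\nabla h|\le c(M)$ in $Q_1$.
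\end{lemma}

\begin{proof}
Let $U=(1+|h|^2)^{1/2}$. For $0\le\zeta\in C^\infty_c(Q_4)$ the function $\zeta h/U$ is an admissible test function, and $S_a(\nabla h)\cdot\nabla(h/U)\ge0$. Therefore
\[
\partial_tU-b\Delta U\le\Div E\quad\text{in }Q_4,\qquad E=b\,(S_a(\nabla h)-\nabla h)h/U .
\]
If $p_0=p_1=2$, then $E=0$. Otherwise $\|E\|_{n+3}\le c(M)$ by the choice of $\sigma$. The local maximum principle for subsolutions \cite[Chapter VI]{Lie} gives
\[
\sup_{Q_{7/2}}|h|\le c(\|U\|_2+\|E\|_{n+3})\le c(M).
\]

We may assume that $D=K\cap B_3$ is nonempty. Let $d=\dist(\cdot,\R^n\setminus K)$. Hardy's inequality in $K$, applied to a cut-off of $h$, shows that $h/d\in L^\sigma(I_3\times D)$. Put $\chi_j=\min\{(jd-1)_+,1\}$ and $g_j=\chi_jh$. Then $\nabla g_j\to\nabla h$ almost everywhere, and $|\nabla g_j|\le|\nabla h|+2|h|/d$.

Choose regular normalized $a_j\to a$, and smooth convex domains $D_j\subset D$ containing all points of $D$ at distance at least $1/j$ from $\partial D$. Let $h_j$ solve \eqref{hom} with $a_j$ in $I_3\times D_j$, with $h_j=g_j$ on the parabolic boundary. For each unit vector $e$, the function $e\cdot h_j$ solves a linear, uniformly parabolic scalar equation. So $|h_j|\le c(M)$ by the maximum principle. Also $g_j=0$ near $\partial D_j\cap B_2$. Lemma~\ref{lip1} gives $|\nabla h_j|\le c(M)$ in $I_1\times(D_j\cap B_1)$.

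Let $\phi_j=h_j-g_j$, extended by zero. We test the equation for $h_j$ with $\phi_j$ and the equation for $h$ with $\chi_j\phi_j$. This gives
\begin{align*}
\iint b\,\D_{a_j}(\nabla h_j,\nabla g_j)
&\le\iint b\,\big(S_a(\nabla h)\cdot\nabla(\chi_j\phi_j)-S_{a_j}(\nabla g_j)\cdot\nabla\phi_j\big)\\
&\le C\big(\|S_a(\nabla h)-S_{a_j}(\nabla g_j)\|_{p_0'}+\|S_a(\nabla h)\chi_{\{d<2/j\}}\|_{p_0'}\big)\|\nabla\phi_j\|_{p_0}.
\end{align*}
Here the norms are taken over $I_3\times D$, we used Hardy's inequality for $\phi_j$, and $C$ does not depend on $j$. The bracket tends to zero by dominated convergence, since $\sigma\ge p_0'(p_1-1)$. By \eqref{mono2}, $\nabla\phi_j\to0$ in $L^{p_0}$. Hence the bound for $\nabla h_j$ passes to $\nabla h$.
\end{proof}

\section{Parabolic systems: zero boundary and initial data}\label{S3}

We begin with the system
\begin{equation}\label{reg}
\left\{\begin{aligned}
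\partial_tu-\Div\big(b(t,x)S_a(\nabla u)\big)&=-\Div f&&\text{in }\R\times\Omega,\\
u&=0&&\text{on }\R\times\partial\Omega,
\end{aligned}\right.
\end{equation}
where $a\in\A$ is regular and $f\in L^2(\R\times\Omega)$. We assume that $f$ and $u$ vanish for $t<0$. Then $u\in L^2(\R;W^{1,2}_0(\Omega))$. We extend $u$ and $f$ by zero to $\R^{n+1}$ and define $F\ge0$ by $a(F)F=|f|$.

\begin{lemma}\label{zero}
If $s>p_1$, then $\|u\|_{L^s(\R^{n+1})}\le c(s)\diam\Omega\,\|F\|_{L^s(\R^{n+1})}$.
\end{lemma}

\begin{proof}
By parabolic scaling we may assume $\diam\Omega=1$. For $k>0$ put
\[
\varphi(\tau)=a(\tau)\tau^2,\qquad\psi(\tau)=\frac{\min\{\tau,k\}^s}{\varphi(\min\{\tau,k\})},\qquad\Gamma=\psi\varphi .
\]
Then $0\le\tau\psi'\le s\psi$ and $0\le\tau\Gamma'\le s\Gamma$. Also $\iint\Gamma(|u|)<\infty$, since $\psi$ and $a$ are bounded. We use Young's inequality $a(\tau)\tau y\le\theta\varphi(\tau)+c(\theta)\varphi(y)$, and its version with $\theta$ and $c(\theta)$ interchanged.

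Test \eqref{reg} with $\psi(|u|)u$. The time term is nonnegative, and
\[
S_a(\nabla u)\cdot\nabla(\psi(|u|)u)\ge\psi(|u|)\varphi(|\nabla u|),\qquad|\nabla(\psi(|u|)u)|\le(1+s)\psi(|u|)|\nabla u| .
\]
Hence $\iint\psi(|u|)\varphi(|\nabla u|)\le c\iint\psi(|u|)\varphi(F)$. Poincar\'e's inequality in $W^{1,1}_0(\Omega)$ gives
\[
\iint\Gamma(|u|)\le s\iint\psi(|u|)a(|u|)|u||\nabla u|\le\frac12\iint\Gamma(|u|)+c\iint\psi(|u|)\varphi(|\nabla u|).
\]
Finally, $\psi(|u|)\varphi(F)\le\theta\Gamma(|u|)+\theta^{-s}F^s$ for $0<\theta<1$, as one sees from the two cases $F\le\theta|u|$ and $F>\theta|u|$. Thus $\iint\Gamma(|u|)\le c\iint F^s$. Let $k\to\infty$.
\end{proof}

\begin{lemma}\label{approx}
There is $L=L(n,N,p_0,p_1,\Lambda)\ge1$ such that for each $\eps>0$ there is $\delta>0$ with the following property. Let $a$ be regular and normalized, and let $u\in L^2(\R;W^{1,2}_0(\Omega))$ solve \eqref{reg} with
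\[
\fint_{Q_5}|\nabla u|^\sigma\le1,\qquad\fint_{Q_5}F^\sigma\le\delta^\sigma .
\]
Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $\Omega$ is exterior $(\delta,8)$-flat and $b$ is $(\delta,8)$-vanishing;
\item[(b)] $\fint_{Q_5}|u|^\sigma\le(8\delta)^\sigma$.
\end{enumerate}
Then $\int_{Q_1\cap\{|\nabla u|>L\}}|\nabla u|^2\le\eps$.
\end{lemma}

\begin{proof}
Consider $a_j,b_j,\Omega_j,f_j,u_j$ satisfying the hypotheses with $\delta_j\to0$. It suffices to find a subsequence along which $\nabla u_j\to\nabla h$ in $L^2(Q_1)$, where $|\nabla h|\le L/2$ and $L$ has the stated dependence. We pass to subsequences freely. Write $S_j=S_{a_j}$ and $H_j=b_jS_j(\nabla u_j)-f_j$. Since $\sigma\ge2(p_1-1)$, we have $f_j\to0$ in $L^2(Q_4)$ and $\|H_j\|_{L^2(Q_4)}\le c$. We may assume that $H_j\rightharpoonup H$ in $L^2(Q_4)$ and that $a_j\to a\in\A$.

\emph{Step 1: the limit.} We find a convex open set $K\subset B_4$ and a function $h$ vanishing outside $I_4\times K$ such that
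\begin{equation}\label{limit}
u_j\to h\text{ in }L^2_{\rm loc}(Q_4),\qquad\|h\|_{L^2(Q_4)}\le c,\qquad\partial_th=\Div H\text{ in }I_4\times K .
\end{equation}
In case (b), and when $B_4\cap\Omega_j=\emptyset$, take $h=0$ and $K=\emptyset$. When $B_4\subset\Omega_j$, subtract from $u_j$ its mean over $Q_4$. Then \eqref{limit} holds with $K=B_4$, by the parabolic Poincar\'e inequality and the Aubin--Lions lemma.

It remains to treat case (a) with $\partial\Omega_j\cap B_4\ne\emptyset$. Then $|B_5\setminus\Omega_j|\ge c(n)$, so $\|u_j\|_{L^2(Q_4)}\le c$, and we may assume $u_j\rightharpoonup h$. The functions $d_j=\dist(\cdot,\R^n\setminus\Omega_j)$ converge uniformly on $B_4$ to some $d$. Put $K=\{x\in B_4:d(x)>0\}$. Compact subsets of $K$ lie in $\Omega_j$ for large $j$, so the Aubin--Lions lemma applies in the interior of $K$. By \eqref{hardy}, for $\rho\le\frac12$,
\[
\int_{Q_4\cap\{d_j<\rho\}}|u_j|^2\le c\rho^2\int_{Q_5}|\nabla u_j|^2\le c\rho^2 .
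\]
These two facts give \eqref{limit} and show that $h=0$ outside $I_4\times K$.

To see that $K$ is convex, let $x,y\in K$. Choose $\rho>0$ such that $B_{2\rho}(x)\cup B_{2\rho}(y)\subset B_4\cap\Omega_j$ for large $j$. Suppose that a segment $[x+e,y+e]$ with $|e|<\rho$ contains a point $z\in\partial\Omega_j$. For any unit vector $\nu$, one endpoint $x'$ satisfies $(x'-z)\cdot\nu\le0$. As $B_\rho(x')\subset\Omega_j\cap B_8(z)$, this contradicts exterior flatness once $8\delta_j<\rho$. Thus $d\ge\rho$ on $[x,y]$.

\emph{Step 2: convergence of the gradients.} We have $\nabla u_j\rightharpoonup\nabla h$ in $L^\sigma(Q_4)$. For $0\le\zeta\in C_c^\infty(Q_4)$, testing with $\zeta u_j$ gives
\[
\iint\zeta H_j\cdot\nabla u_j=\iint\Big(\frac12|u_j|^2\partial_t\zeta-H_j\cdot(\nabla\zeta\otimes u_j)\Big).
\]
The same identity holds for $h$ and $H$, because $\zeta h\in L^2(I_4;W^{1,2}_0(K))$. Hence
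\begin{equation}\label{divcurl}
\iint\zeta H_j\cdot\nabla(u_j-h)\to0 .
\end{equation}
We claim that also
\begin{equation}\label{second}
\iint\zeta b_jS_j(\nabla h)\cdot\nabla(u_j-h)\to0 .
\end{equation}
This is trivial if $h=0$. Otherwise (a) holds, and we put $\bar b_j(t)=\fint_{B_4}b_j(t,x)\,dx$. Then $b_j-\bar b_j\to0$ boundedly in measure, so $b_jS_j(\nabla h)-\bar b_jS_a(\nabla h)\to0$ in $L^2(Q_4)$. Moreover
\[
\bar b_j\nabla(u_j-h)=\nabla\big(\bar b_j(u_j-h)\big)\rightharpoonup0\quad\text{in }L^2(Q_4)
\]
by \eqref{limit}. This proves \eqref{second}.

From \eqref{divcurl}, \eqref{second} and $f_j\to0$ we get $\iint\zeta\D_{a_j}(\nabla u_j,\nabla h)\to0$. By \eqref{mono2}, $\nabla u_j\to\nabla h$ in $L^{p_0}_{\rm loc}(Q_4)$. The convergence also holds in $L^2_{\rm loc}(Q_4)$, since either $p_0=2$ or $\sigma>2$. If $h\ne0$, it follows that $H=\bar b(t)S_a(\nabla h)$, where $\bar b$ is the weak-$*$ limit of $\bar b_j$. Lemma~\ref{lip2} now gives $|\nabla h|\le c$ in $Q_1$.
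\end{proof}

\begin{proposition}\label{large}
Let $s>\sigma$. There is $\delta_0=\delta_0(n,N,p_0,p_1,\Lambda,s)>0$ with the following property. Let $\Omega$ be exterior $(\delta_0,r_0)$-flat, $b$ be $(\delta_0,r_0)$-vanishing, and $a\in\A$ be regular. If $f\in L^2\cap L^s$ vanishes for $t<0$, then the solution to \eqref{reg} satisfies
\[
\|\nabla u\|_{L^s(\R^{n+1})}\le c(s)\Big(1+\frac{\diam\Omega}{r_0}\Big)\|F\|_{L^s(\R^{n+1})}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We first assume that $p_0=p_1=2$ or that $\nabla u\in L^s$. Let $\eps>0$ be chosen below, take $\delta$ from Lemma~\ref{approx}, and suppose $\delta_0\le\delta$. Put
\[
W=|\nabla u|+\delta^{-1}\big(F+|u|/r_0\big).
\]
By Lemma~\ref{zero}, $W\in L^\sigma(\R^{n+1})$. Fix $\lambda>0$ and consider the cylinders
\[
Q^\lambda_\rho(t,x)=\big(t-\rho^2/a(\lambda),\,t+\rho^2/a(\lambda)\big)\times B_\rho(x).
\]
They are the balls of a metric. For almost every point with $|\nabla u|>\lambda$ there is a largest radius at which the mean of $W^\sigma$ equals $\lambda^\sigma$. For all larger radii the mean is smaller. These exit radii are bounded. Vitali's lemma gives disjoint exit cylinders $P_i=Q^\lambda_{\rho_i}(t_i,x_i)$ such that the cylinders $Q^\lambda_{5\rho_i}(t_i,x_i)$ cover $\{|\nabla u|>\lambda\}$ up to a null set. Moreover
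\[
|P_i|\le2\lambda^{-\sigma}\int_{P_i\cap\{W>\lambda/2\}}W^\sigma .
\]
With $\rho=5\rho_i$, define
\[
\tilde u(t,x)=\frac{u(t_i+\rho^2t/a(\lambda),\,x_i+\rho x)}{\lambda\rho},\qquad\tilde a(\tau)=\frac{a(\lambda\tau)}{a(\lambda)} .
\]
Then $\tilde u$ solves \eqref{reg} in the rescaled domain, with the normalized function $\tilde a$ and with $F/\lambda$ in place of $F$. The mean of $W^\sigma$ over $Q^\lambda_{5\rho}(t_i,x_i)$ is at most $\lambda^\sigma$. So Lemma~\ref{approx} applies, with (a) if $\rho\le r_0/8$ and with (b) if $\rho>r_0/8$. Scaling back and summing over $i$, we get
\[
\lambda^{-2}\int_{\{|\nabla u|>L\lambda\}}|\nabla u|^2\le c\eps\lambda^{-\sigma}\int_{\{W>\lambda/2\}}W^\sigma .
\]
Multiply by $\lambda^{s-1}$ and integrate over $(0,k)$. With $c$ independent of $\eps$ and $k$, this gives
\[
\int|\nabla u|^2\min\{|\nabla u|,k\}^{s-2}\le c\eps\int|\nabla u|^\sigma\min\{|\nabla u|,k\}^{s-\sigma}+c\eps\delta^{-s}\int\Big(F+\frac{|u|}{r_0}\Big)^s .
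\]
Choose $\eps$ so that $c\eps\le\frac12$. If $p_0=p_1=2$, then $\sigma=2$, and we absorb the first term on the right before letting $k\to\infty$. If $\nabla u\in L^s$, we let $k\to\infty$ first and then absorb. In both cases Lemma~\ref{zero} gives the estimate.

\emph{Step 2.} Let $a_\infty$ be the value of $a$ near $\infty$. Then
\[
\partial_tu-\Div(ba_\infty\nabla u)=-\Div\big(f+b(a_\infty\nabla u-S_a(\nabla u))\big).
\]
We have $|a_\infty\nabla u-S_a(\nabla u)|\le c(a)\min\{|\nabla u|,1\}$, and this function belongs to $L^2\cap L^s$. Take $\delta_0$ so small that Step 1 also applies with $p_0=p_1=2$. It then shows that $\nabla u\in L^s$, so the assumption made in Step 1 always holds.
\end{proof}

We turn to the $p$-Laplace system. From now on $p_0=\min\{p,2\}$ and $p_1=\max\{p,2\}$, and $S$ and $\D$ refer to $a(\tau)=\tau^{p-2}$. For $T<\infty$ and $f\in L^{p'}(\Omega_T)$, let $w$ be the weak solution to
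\begin{equation}\label{plap}
\partial_tw-\Div\big(bS(\nabla w)\big)=-\Div f\quad\text{in }\Omega_T
\end{equation}
with zero boundary and initial values, and let $F=|f|^{1/(p-1)}$. The main result of this section is an estimate with truncated powers, so that both sides are always finite.

\begin{theorem}\label{trunc}
Let $1<p<\infty$ and $q_0,R\ge1$. There are $\delta_0(n,N,p,q_0,\Lambda)>0$ and $c(n,N,p,q_0,\Lambda,R)$ such that, for $\Omega$ and $b$ as in Theorem~\ref{main}, all $q\in[1,q_0]$ and all $k>0$,
\[
\int_{\Omega_T}\Theta_k(|\nabla w|)\le c\int_{\Omega_T}\Theta_k(F),\qquad\Theta_k(\tau)=\tau^p\min\{\tau,k\}^{p(q-1)} .
\]
\end{theorem}

\begin{proof}
Let $s=\max\{\sigma,pq_0\}+1$ and take $\delta_0$ from Proposition~\ref{large}. All integrals are over subsets of $\Omega_T$.

\emph{Step 1: bounded $f$.} We show that
\begin{equation}\label{Ls}
\|\nabla w\|_s\le c\|F\|_s\qquad\text{if }f\in L^\infty(\Omega_T).
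\end{equation}
Take regular normalized $a_j\to\tau^{p-2}$. Let $w_j$ solve \eqref{reg} with $a_j$ and with $f$ extended by zero. The functions $F_j$ defined by $a_j(F_j)F_j=|f|$ are uniformly bounded and converge pointwise to $F$. Proposition~\ref{large} gives $\limsup\|\nabla w_j\|_s\le c\|F\|_s$. In particular $w_j\in L^p(0,T;W_0^{1,p}(\Omega))$.

Since $s>p'(p_1-1)$, the functions $e_j=S_{a_j}(\nabla w_j)-S(\nabla w_j)$ tend to zero in $L^{p'}(\Omega_T)$. Testing the difference of the two equations with $w_j-w$ gives
\[
\int\D(\nabla w_j,\nabla w)\le c\|e_j\|_{p'}\|\nabla w_j-\nabla w\|_p\to0 .
\]
Now \eqref{mono2} and Fatou's lemma imply \eqref{Ls}.

\emph{Step 2: interpolation.} Let $f\in L^{p'}(\Omega_T)$ and $\lambda>0$. Let $w_\lambda$ solve \eqref{plap} with $f\chi_{\{F\le\lambda\}}$ in place of $f$. Write $\xi=\nabla w$, $\eta=\nabla w_\lambda$ and $\D=\D(\xi,\eta)$. By \eqref{mono}, $|\xi|^p\le c\D$ wherever $|\xi|\ge2|\eta|$. Hence $|\xi-\eta|^p\le c(\D+|\eta|^p)$ everywhere. Testing with $w-w_\lambda$ and using Young's inequality, we find
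\[
\int\D\le\Lambda\int_{\{F>\lambda\}}F^{p-1}|\xi-\eta|\le\frac12\int\D+c\int_{\{F>\lambda\}}(F^p+|\eta|^p).
\]
On $\{F>\lambda\}$ we have $|\eta|^p\le F^p+|\eta|^p\chi_{\{|\eta|>\lambda\}}$. On $\{|\xi|>2\lambda\}$ we have $|\xi|^p\le c\D+2^p|\eta|^p\chi_{\{|\eta|>\lambda\}}$. Finally, \eqref{Ls} gives
\[
\int_{\{|\eta|>\lambda\}}|\eta|^p\le\lambda^{p-s}\int|\eta|^s\le c\lambda^{p-s}\int_{\{F\le\lambda\}}F^s .
\]
Together these inequalities yield
\begin{equation}\label{level}
\int_{\{|\nabla w|>2\lambda\}}|\nabla w|^p\le c\int_{\{F>\lambda\}}F^p+c\lambda^{p-s}\int_{\{F\le\lambda\}}F^s .
\end{equation}

For $q=1$ the theorem is the energy inequality. For $\beta=p(q-1)>0$, multiply \eqref{level} by $\beta\lambda^{\beta-1}$ and integrate over $(0,k)$. By Fubini's theorem,
\[
2^{-\beta}\int\Theta_k(|\nabla w|)\le c\int\Theta_k(F)+\frac{c\beta}{s-pq}\int_{\{F<k\}}F^{pq}\le c\int\Theta_k(F).\qedhere
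\]
\end{proof}

\section{Proof of Theorem~\ref{main} for general data}\label{S4}

Since the constants do not depend on $T$, we may assume $T<\infty$. Put
\[
Z=|\nabla g|+(|G|+|f|+\mu)^{1/(p-1)}.
\]
We may assume that $Z\in L^{pq}(\Omega_T)$. The function $v=u-g$ has zero data and solves \eqref{plap} with the right-hand side
\[
\tilde f=f+G+bS(\nabla v)-A(t,x,\nabla u)\in L^{p'}(\Omega_T).
\]
Let $0<\kappa\le1$. As $S$ is continuous and homogeneous,
\[
|S(\xi+\eta)-S(\xi)|\le\kappa|\xi|^{p-1}+c(\kappa)|\eta|^{p-1}.
\]
Together with \eqref{struct} this gives $|\tilde f|\le c_1\kappa|\nabla v|^{p-1}+c(\kappa)Z^{p-1}$, where $c_1=c_1(p,\Lambda)$. Hence
\[
|\tilde f|^{1/(p-1)}\le\max\{\theta|\nabla v|,\,c(\kappa)Z\},\qquad\theta=(2c_1\kappa)^{1/(p-1)}.
\]
For $\theta\le1$ we have $\Theta_k(\theta\tau)\le\theta^p\Theta_k(\tau)$. So Theorem~\ref{trunc} yields
\[
\int_{\Omega_T}\Theta_k(|\nabla v|)\le c\theta^p\int_{\Omega_T}\Theta_k(|\nabla v|)+c(\kappa)\int_{\Omega_T}Z^{pq}.
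\]
The left-hand side is finite because $\nabla v\in L^p(\Omega_T)$. We fix $\kappa$ so small that $\theta\le1$ and $c\theta^p\le\frac12$, absorb the first term, and let $k\to\infty$. Since $|\nabla u|\le|\nabla v|+Z$, this proves \eqref{mainest}.\qed

\section{The initial data}\label{S5}

Let $\Omega$ be as in Theorem~\ref{main} and $d=\dist(\cdot,\R^n\setminus\Omega)$. Let $q>1$, $s=pq$, $m=p'q$ and $r=s+2-p>2$. Initial values in the next lemma are taken in the sense of distributions.

\begin{lemma}\label{trace}
For $w\in L^1(\Omega)$, with constants depending only on $n,N,p,q,R$,
\[
[w]_r^r\approx\inf\int_{\Omega_\infty}\big(|\nabla g|^s+|G|^m\big).
\]
The infimum is over all $g\in L^s(0,\infty;W^{1,s}_0(\Omega))$ and $G\in L^m(\Omega_\infty)$ with $\partial_tg=\Div G$ and $g(0)=w$.
\end{lemma}

\begin{proof}
We use two facts from \cite[Sections 1.8.2 and 2.4.2]{Tr}. First, for a Banach couple $(X_0,X_1)$, the traces $g(0)$ of functions $g\in L^s(0,\infty;X_0)$ with $\partial_tg\in L^m(0,\infty;X_1)$ form the space $(X_0,X_1)_{\theta,\varrho}$, with equivalent norms, where
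\[
\theta=\frac{1/s}{1+1/s-1/m},\qquad\frac1\varrho=\frac{1-\theta}s+\frac\theta m .
\]
For our exponents $\theta=1/r$ and $\varrho=r$. Second,
\[
(W^{1,s}(\R^n),W^{-1,m}(\R^n))_{1/r,r}=W^{1-2/r,r}(\R^n).
\]
Let $X$ and $Y$ be the two norms of $g$ and $\partial_tg$. Optimizing over dilations of time turns $X+Y$ into $(X^{r-1}Y)^{1/r}$ and $X^s+Y^m$ into $X^{r-1}Y$, up to constants. After a parabolic rescaling we obtain, for $\phi$ on $\R^n$ and uniformly in $\rho>0$,
\begin{equation}\label{whole}
N_\rho(\phi):=[\phi]_r^r+\rho^{2-r}\|\phi\|_r^r\approx\inf\int_0^\infty\!\!\int_{\R^n}\big(|\nabla g|^s+|g/\rho|^s+|G|^m+|G^0|^m\big).
\end{equation}
Here the infimum is subject to $\partial_tg=\Div G+G^0/\rho$ and $g(0)=\phi$.

Take a Whitney covering of $\Omega$ by balls $B_j$ of radius $\rho_j$, such that the balls $2B_j\subset\Omega$ have bounded overlap and $d\approx\rho_j$ on $2B_j$. Let $\vartheta_j\in C_c^\infty(B_j)$ be a partition of unity with $|\nabla\vartheta_j|\le c/\rho_j$. We claim that
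\begin{equation}\label{loc}
\sum_jN_{\rho_j}(\vartheta_jw)\approx[w]_r^r .
\end{equation}
For given $x,y$, only boundedly many $\vartheta_j$ are nonzero at $x$ or $y$. Hence $[w]_r^r\le c\sum_j[\vartheta_jw]_r^r$. Conversely, since $r>2$,
\[
N_{\rho_j}(\vartheta_jw)\le c\int_{2B_j}\int_{2B_j}\frac{|w(x)-w(y)|^r}{|x-y|^{n+r-2}}\,dx\,dy+c\int_{2B_j}|w|^rd^{2-r},
\]
and $\int_\Omega|w|^rd^{2-r}\le c[w]_r^r$ by \eqref{fat}. This proves \eqref{loc}.

If $(g,G)$ is admissible for $w$, then $\partial_t(\vartheta_jg)=\Div(\vartheta_jG)-G\nabla\vartheta_j$. Apply \eqref{whole} to $\vartheta_jg$, sum over $j$, and use Hardy's inequality and \eqref{loc}. This gives $[w]_r^r\le c\int(|\nabla g|^s+|G|^m)$.

Conversely, let $[w]_r<\infty$ and let $g_j$ be nearly optimal in \eqref{whole} for $\vartheta_jw$ and $\rho_j$. Choose $\zeta_j\in C_c^\infty(2B_j)$ equal to $1$ on $B_j$ with $|\nabla\zeta_j|\le c/\rho_j$, and put $g=\sum_j\zeta_jg_j$. The series converges in $L^s(0,\infty;W^{1,s}_0(\Omega))$, and $g(0)=w$. Moreover $\partial_tg=\Div G_1+G_2/d$ with
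\[
\int_{\Omega_\infty}\big(|\nabla g|^s+|G_1|^m+|G_2|^m\big)\le c[w]_r^r .
\]
By Hardy's inequality with exponent $m'$ and the Hahn--Banach theorem, $G_2/d=\Div G_3$ with $\|G_3\|_m\le c\|G_2\|_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{initial}]
Let $g\in L^s(0,T;W^{1,s}_0(\Omega))$ satisfy $g(0)=u_0$ and $\partial_tg=\Div G$ with $G\in L^m(\Omega_T)$. We first check that $u$ is a weak solution to \eqref{sys} with these data. On a bounded time interval, $v=u-g$ satisfies $v(t)=\Div\int_0^tH$ with some $H\in L^{p'}$. Pairing this identity with the truncations of $v(t)$ gives
\[
\|v(t)\|_2^2\le\|\nabla v(t)\|_p\int_0^t\|H\|_{p'}\,d\tau .
\]
So $v$ is $p$-integrable in time with values in $W^{1,p}_0\cap L^2$. By \cite[Chapter 2]{Li} it is continuous with values in $L^2$, as required.

The upper bound for $\nabla u$ in (1) now follows from Theorem~\ref{main} and Lemma~\ref{trace}. For the lower bound, apply Lemma~\ref{trace} with $g=u$ and $G=A(t,x,\nabla u)-f$.

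In (2), if $u_0=u_1+u_2$, apply Theorem~\ref{main} with $g=u_1+g_2$, where $g_2$ is the extension of $u_2$ given by Lemma~\ref{trace}. Conversely, let $\nabla u\in L^s(\Omega_T)$ and $u_1=\frac1T\int_0^Tu\,dt\in W^{1,s}_0(\Omega)$. By the equation, both $\partial_tu$ and $u-u_1$ are divergences of fields in $L^m(\Omega_T)$. Let $\zeta(t)$ be smooth with $\zeta(0)=1$ and $\zeta=0$ for $t\ge T/2$. Then $\zeta(u-u_1)$ is admissible in Lemma~\ref{trace}, so $[u_0-u_1]_r<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nolocal}]
It suffices to treat countably many balls and exponents, so we fix a ball $B\subset\Omega$ centred at $x_0$ and $s>p$. Since $p<\frac{2n}{n+2}$, there is $\gamma$ with
\[
\max\Big\{1,\frac ns-\frac n2\Big\}<\gamma<\frac np-\frac n2 .
\]
Take $0\ne\zeta\in C_c^\infty(B_1;\R^N)$. For small $\rho>0$ put
\[
\Phi_\rho(x)=\rho^{\gamma-n/2}\,\zeta\Big(\frac{x-x_0}\rho\Big)\sin(x_1/\rho^\gamma),\qquad\phi_\rho=\partial_1\Phi_\rho .
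\]
As $\rho\to0$, the norm $\|\phi_\rho\|_2$ has a positive limit, whereas
\[
\eps_\rho:=\|\nabla\phi_\rho\|_p+\|\Phi_\rho\|_{s'}\le c\rho^{\frac np-\frac n2-\gamma}+c\rho^{\gamma+\frac n2-\frac ns}\to0 .
\]
Suppose that $u(t)\in W^{1,s}(B)$ for some $t\ge0$. The equation gives
\[
\Big|\int_\Omega u_0\cdot\phi_\rho\Big|=\Big|-\int_B\partial_1u(t)\cdot\Phi_\rho+\int_0^t\!\!\int_BS(\nabla u)\cdot\nabla\phi_\rho\Big|\le C\eps_\rho
\]
with $C$ independent of $\rho$. The family $\phi_\rho/\eps_\rho$ is unbounded in $L^2(\Omega)$. By the Banach--Steinhaus theorem, the set of $u_0$ satisfying such a bound is meagre.
\end{proof}

\end{document}
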